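# A characterization of adaptive confidence intervals over convex parameter spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much adaptation is possible for confidence intervals for an affine functional over an arbitrary convex parameter space, both in the white noise model and for independent samples. Coverage is required to persist when the nuisance part of the parameter drifts during sampling. The price of adapting to each individual function is then, up to constants depending only on the level, the best constant in a reverse Jensen inequality. This inequality compares the local modulus of continuity at a posterior mean with its value at the truth. The same formula characterizes other attainable profiles of expected length, and a two-stage interval attains it. As applications, convex regression on the line admits adaptive intervals under every design, whereas in the plane it does not. For a partial order of width $w$, the price under the worst design is $\sqrt w$ up to logarithmic factors.

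## 1. Introduction

A nonparametric confidence interval must cover the target throughout a large parameter space, and should be short whenever the true function allows it. Consider the white noise model
$$dY(x)=f(x)\,dx+n^{-1/2}\,dW(x), \tag{1}$$
where $f$ belongs to a convex set $\mathcal F$ and the target is a linear functional $Tf$. The minimax problem is well understood. Its solution is given by a modulus of continuity in model (1) [Donoho (1994)] and in convex sampling models [Donoho and Liu (1991), Juditsky and Nemirovski (2009), Polyanskiy and Wu (2019)].

Adaptation is less well understood. It is essentially impossible over smoothness classes [Low (1997), Armstrong and Kolesár (2018)]. Cai and Low (2004) treated adaptation over convex subspaces of $\mathcal F$. Cai, Low and Xia (2013) asked for much more. They showed that the smallest expected length at a single function $f$ is bounded below by a local modulus $\omega_n(f)$. For the value of a monotone or a convex function of one variable, they constructed one interval that attains this benchmark within a constant factor at every $f$.

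Other work on adaptive inference under shape constraints treats particular classes and functionals. See Dümbgen (2003), Kwon and Kwon (2020), Deng, Han and Zhang (2021), Cai, Chen and Zhu (2024) and Datta, Mukherjee and Sen (2024). These results do not say which property of $(\mathcal F,T)$ makes adaptation to each function possible, or what it costs when it is not.

We give an answer for every convex $\mathcal F$ and every affine $T$. Put a prior $\pi$ on $\mathcal F$ and let $m_n$ be the posterior mean of $f$. Up to a factor of two the local modulus is concave in $f$, so $m_n$ is on average at least as hard as $f$. Our main result, Theorem 3, is that the price of adaptation is of the same order as
$$\sup_\pi\ \frac{E_\pi\,\omega_n(m_n)}{E_\pi\,\omega_n(f)}, \tag{2}$$
when both quantities are maximized over sample sizes up to $n$. No symmetry, compactness or entropy condition is imposed. Replacing the denominator by another target length characterizes the attainability of that target.

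The theorem uses a stronger notion of coverage than the usual one. The function may change during sampling, in response to past observations, provided that it stays in $\mathcal F$ and $Tf$ stays fixed. This is the kind of validity enjoyed by martingale and betting methods [Ramdas et al. (2022), Waudby-Smith and Ramdas (2024)]. All our intervals therefore have ordinary coverage as well. The general converse does need the stronger notion, as Example 1 shows. The impossibility results for regression in Section 4 need only ordinary coverage.

The proof has two parts. For the upper bound, half of the data selects two estimators with biases of opposite signs, and the other half evaluates them. For the lower bound, a drifting parameter follows the posterior mean and so imitates the Bayesian marginal law. This gives a weak conclusion for localized priors. A selection inequality then turns it into a bound in expectation for all priors, without the logarithmic loss that adaptation across scales usually entails [Lepski (1990)].

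Section 2 gives the benchmark and the lower bound. Section 3 constructs the intervals and states the characterization. Section 4 treats regression under arbitrary designs. Section 5 discusses the scope of the results, and Section 6 contains the proofs.

## 2. Benchmark and lower bound on expected length

Throughout, $0<\alpha\le0.2$. The letters $c$ and $C$ denote positive absolute constants unless stated otherwise. All priors have finite support.

### 2.1. Models and benchmark

Let $\mathcal F$ be convex and let $T$ be affine and not constant on $\mathcal F$. We treat two models together.

**Model G.** Each $f\in\mathcal F$ determines, linearly, an element of a separable Hilbert space, also written $f$. This element need not determine $Tf$. We observe $Y_t=tf+W_t$ for $0\le t\le n$, where $W$ is a cylindrical Brownian motion. The statistic $Y_n/n$ is sufficient, and model (1) is a special case. Sample sizes are positive real numbers, and $d(f,g)=\|f-g\|$.

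**Model S.** The set $\mathcal F$ consists of densities with respect to a $\sigma$-finite measure on a standard Borel space. We observe independent $X_1,\dots,X_n$ with density $f$. Here $d^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

Define
$$\omega_n^\pm(f)=\sup\{\pm(Tg-Tf):g\in\mathcal F,\ d^2(f,g)\le1/n\},\qquad \omega_n=\max(\omega_n^+,\omega_n^-).$$
This is the local modulus of Cai and Low (2015), and we assume that it is finite. Since $d^2$ is jointly convex, $\omega_n^\pm$ are concave in $f$, the modulus $\omega_n$ is positive, and $n\omega_n^\pm(f)$ is nondecreasing in $n$.

An interval has *ordinary coverage* if $P_f(Tf\in \mathrm{CI})\ge1-\alpha$ for every $f\in\mathcal F$. Randomization is allowed. Write $L(\mathrm{CI})$ for the length, and $L^*_\alpha(f)$ for the infimum of $E_fL(\mathrm{CI})$ under ordinary coverage. Then
$$c\,\omega_n(f)\le L_\alpha^*(f)\le C\log(1/\alpha)\,\omega_n(f). \tag{3}$$
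In Model G the left inequality follows from Theorem 1 of Cai, Low and Xia (2013). In both models, (3) follows from Lemmas 1–3 below.

A *drift with target $\tau$* is a nonanticipating process $(f_t)$ with values in $\{g\in\mathcal F:Tg=\tau\}$. In Model G it is bounded in norm, and $dY_t=f_t\,dt+dW_t$. In Model S, $f_i$ is the conditional density of $X_i$ given the earlier observations. An interval has *robust coverage* if, for every $\tau$, it contains $\tau$ with probability at least $1-\alpha$ under every drift with target $\tau$. Expected length is always evaluated at a fixed $f$.

### 2.2. Lower bound

A *length profile* is a family of numbers $\ell_n(f)\in(0,\infty)$ such that $n\ell_n(f)$ is nondecreasing in $n$. The main example is $\ell_n=\omega_n$. For a prior $\pi$, let $m_n\in\mathcal F$ be the posterior mean at sample size $n$.

**Theorem 1.** *Let $\ell$ be a length profile. Suppose that for each sample size $k\le n$ there is an interval with robust coverage and with $E_fL(\mathrm{CI})\le\ell_k(f)$ for all $f\in\mathcal F$. Then for every prior $\pi$,*
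$$E_\pi\,\omega_n(m_n)\le C\,E_\pi\,\ell_n(f).$$

A one-point prior gives back the benchmark. Other priors express the additional cost of being short at many functions simultaneously.

### 2.3. An example

The following example illustrates the bound and shows that robust coverage cannot be dropped from Theorem 1.

**Example 1.** Let $\kappa=p^{-1/4}$. Let $\mathcal F$ consist of all $f=(\theta,y,t)\in\mathbb R^p\times\mathbb R\times\mathbb R$ with
$$\|\theta\|\le1,\qquad |t|\le\Delta(f):=y-\kappa\|\theta\|^2.$$
Only $(\theta,y)$ is observed in Model G, and $Tf=t$. With $\sigma=n^{-1/2}$,
$$\Delta+\sigma\le\omega_n\le2\Delta+6\sigma.$$
Take $n=p$, $y=\kappa$, $t=0$ and $\theta$ uniform on $\{\pm p^{-1/2}\}^p$. Then $\Delta(f)=0$, whereas
$$E_\pi\Delta(m_n)=\kappa\{1-E\tanh^2(1+Z)\}$$
for a standard normal $Z$. The ratio (2) is therefore at least $cp^{1/4}$.

For fixed $f$, however, $\Delta$ can be estimated well. Write $Y_n/n=(\hat\theta,\hat y)$. Put $\hat\Delta=\hat y-\kappa(\|\hat\theta\|^2-p\sigma^2)$ if $\sigma\le\kappa$, and $\hat\Delta=\hat y$ otherwise. The mean squared error is at most $7\sigma^2$. Hence the interval with endpoints $\pm(\hat\Delta+\sigma\sqrt{7/\alpha})_+$ has ordinary coverage, and its expected length is at most $C\alpha^{-1/2}\omega_n(f)$ for all $n$ and $p$. Its bias correction relies on $\theta$ being constant during sampling.

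## 3. Confidence procedures

### 3.1. Construction

As in Cai, Low and Xia (2013), the intervals are built from estimators whose bias has a known sign. In Model G, let $\mathbb B$ be the unit ball of the Hilbert space and set
$$M(f,\varphi)=\langle f,\varphi\rangle,\qquad V(f,\varphi)=0.$$
In Model S, let $\mathbb B$ be the unit ball of $L^\infty$ and set
$$M(f,\varphi)=\int\varphi f,\qquad V(f,\varphi)=\int\varphi^2f.$$
An *upper estimator* is specified by a triple $(\gamma,\lambda,\varphi)\in\mathbb R\times[0,\infty)\times\mathbb B$ satisfying
$$Tg\le\gamma+\lambda\{M(g,\varphi)-V(g,\varphi)\}\qquad\text{for all }g\in\mathcal F. \tag{4}$$
Its value $S^+$ and noise level $s_n^+$ are
$$S^+=\gamma+\frac\lambda n\langle\varphi,Y_n\rangle,\qquad s_n^+=\frac\lambda{\sqrt n}\qquad\text{in Model G},$$
$$S^+=\gamma+\frac\lambda n\sum_{i\le n}(\varphi+\varphi^2)(X_i),\qquad s_n^+=\frac\lambda n\qquad\text{in Model S}.$$
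The bias $b^+(f)=E_fS^+-Tf$ is affine in $f$ and does not depend on $n$. By (4),
$$b^+(f)\ge2\lambda V(f,\varphi)\ge0. \tag{5}$$

A *lower estimator* $S^-$ is the negative of an upper estimator for $-T$, and we write $b^-(f)=Tf-E_fS^-$. For a *pair* $u$ consisting of an upper and a lower estimator, put
$$b_u=b^++b^-,\qquad s_n(u)=s_n^++s_n^-,\qquad B_n(u,f)=b_u(f)+s_n(u).$$
The first lemma is a local form of the duality used by Donoho (1994), Juditsky and Nemirovski (2009) and Polyanskiy and Wu (2019).

**Lemma 1.** *Every pair satisfies $B_n(u,f)\ge\omega_n(f)$. For each $f$, some pair satisfies $B_n(u,f)\le10\,\omega_n(f)$.*

**Lemma 2.** *Every upper estimator has the following properties.*

*(i) Under a drift with target $\tau$, $P(S^+<\tau-xs_n^+)\le e^{-x}$ for $x\ge2$.*

*(ii) For $f\in\mathcal F$ and $x>0$,*
$$P_f\{|S^+-Tf-b^+(f)|>b^+(f)/2+3xs_n^+\}\le2e^{-x}.$$

Let $k=n/2$ in Model G. In Model S let $n\ge2$ and $k=\lfloor n/2\rfloor$. Use the first $k$ observations to select a pair $\hat u$. Compute its two estimators from the remaining observations, and define
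$$\mathrm{CI}_*=\big[\,S^--\log(2/\alpha)\,s^-_{n-k},\ \ S^++\log(2/\alpha)\,s^+_{n-k}\,\big]. \tag{6}$$
The interval is empty if its endpoints are reversed.

For a given prior, the best choice of $\hat u$ is the pair that is optimal at the posterior mean, because $B_k(u,f)$ is affine in $f$. The minimax theorem turns these Bayes rules into a single rule for all $f$.

### 3.2. Analysis of the confidence intervals

**Theorem 2.** *The interval (6) has robust coverage for every selection rule. Let $\ell$ be a length profile such that $E_\pi\omega_k(m_k)\le E_\pi\ell_k(f)$ for all priors. Then the rule can be chosen so that*
$$E_fL(\mathrm{CI}_*)\le36\{6+\log(2/\alpha)\}\,\ell_n(f)\qquad\text{for all }f\in\mathcal F.$$

Define the price of a profile and its Jensen constant by
$$P_n(\ell)=\sup_{k\le n}\ \inf_{\mathrm{CI}}\ \sup_{f\in\mathcal F}\frac{E_fL(\mathrm{CI})}{\ell_k(f)},\qquad J_n(\ell)=\sup_{k\le n}\ \sup_\pi\frac{E_\pi\omega_k(m_k)}{E_\pi\ell_k(f)}.$$
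The infimum is over all intervals with robust coverage at sample size $k$. Theorems 1 and 2 give our main result.

**Theorem 3.** *In Models G and S, for every convex $\mathcal F$, affine $T$, length profile $\ell$ and sample size $n$,*
$$c\,J_n(\ell)\le P_n(\ell)\le C\log(1/\alpha)\,J_n(\ell).$$
*In particular, intervals with robust coverage attain $L^*_\alpha(f)$ within a constant factor at all $f$ and all sample sizes if and only if (2) is bounded in $n$.*

The criterion can often be verified without computing any posterior.

**Corollary 1.** *Let $\ell$ be a length profile. Suppose that for every $k\le n$ and $a>0$, the set $\{f:\ell_k(f)\le a\}$ is covered by $N$ convex subsets of $\mathcal F$, on each of which $\omega_k\le a$. Then $J_n(\ell)\le C\log(eN)$.*

**Example 2.** The two cases of Cai, Low and Xia (2013) have $N=1$, with $\ell$ a constant multiple of $\omega$. Take $Tf=f(0)$ in model (1) on $[-1/2,1/2]$, and suppose $\omega_n(f)\le a$.

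For nondecreasing functions put $h=1/(4a^2n)$. Raising $f$ to $f(0)+2a$ on the right must move it by more than $n^{-1/2}$, and similarly on the left. Thus $f(h)-f(-h)\le4a$. This condition defines a convex set, and on it the averages over $[0,h]$ and $[-h,0]$ show that $\omega_n\le6a$.

For convex functions put $h=1/(32a^2n)$. Moving $f$ toward its chord over $[-h,h]$ shows that $f(h)+f(-h)-2f(0)\le4a$. Let $\delta_h$ be the average of the data over $[-h,h]$. On this convex set, the pair $\delta_h$ and $2\delta_{h/2}-\delta_h$ shows that $\omega_n\le Ca$.

The next corollary extends the nested adaptation theorem of Cai and Low (2004) from Gaussian noise to all convex sampling models.

**Corollary 2.** *Let $\{\mathcal F_j\}$ be any nested family of convex subsets of $\mathcal F$, including $\mathcal F$, and assume $\sup_{\mathcal F}\omega_n<\infty$. There is an interval with robust coverage such that, for all $j$,*
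$$\sup_{f\in\mathcal F_j}E_fL(\mathrm{CI})\le C\log(1/\alpha)\sup_{f\in\mathcal F_j}L_\alpha^*(f).$$

## 4. Nonparametric regression

A design is a finitely supported measure $\mu$. At each point of its support we observe
$$y(x)=f(x)+\{n\mu(x)\}^{-1/2}z(x),$$
where the $z(x)$ are independent standard normal variables. This is Model G with $\|f\|^2=\sum_x\mu(x)f(x)^2$. It covers irregular spacing, replication and known unequal variances. The target is $f(x_0)$, and we consider designs for which the modulus is finite.

### 4.1. Monotone regression

Let $\mathcal F$ be the set of nondecreasing functions on a finite partially ordered set. Let $w$ be the size of the largest antichain among the elements comparable to $x_0$.

**Theorem 4.** *(i) For every design there is an interval with robust coverage such that*
$$E_fL(\mathrm{CI})\le C\log(1/\alpha)\sqrt w\,\log(ew)\,\omega_n(f)\qquad\text{for all }f\in\mathcal F.$$
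*(ii) Suppose $w\ge2$ and $x_0$ is neither minimal nor maximal. There is a design of $2w$ observations with unit variance for which every interval with ordinary coverage satisfies*
$$\sup_{f\in\mathcal F}\frac{E_fL(\mathrm{CI})}{\omega_n(f)}\ge\frac{c\sqrt w}{(\log w)^{3/2}}. \tag{7}$$

At such points, a family of partial orders therefore admits adaptation at a bounded price under all designs exactly when $w$ is bounded.

### 4.2. Convex regression

**Theorem 5.** *(i) For convex functions on $\mathbb R$ and every design, there is an interval with robust coverage such that $E_fL(\mathrm{CI})\le C\log(1/\alpha)\,\omega_n(f)$ for all convex $f$.*

*(ii) For convex functions on $\mathbb R^2$ and every integer $w\ge2$, there is a design of $4w$ observations with unit variance for which every interval with ordinary coverage satisfies (7).*

## 5. Discussion

### 5.1. Consequences of the characterization

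Under robust coverage, the possibility of adaptation does not depend on the level $\alpha$. For a given $\mathcal F$, it depends on $T$ only through the order of the local modulus. Moreover, any length profile attained at all sample sizes is attained, up to the factor $C\log(1/\alpha)$, by intervals of the form (6). In this sense sample splitting and estimators with one-sided bias are sufficient for every convex problem.

### 5.2. Limitations

Under ordinary coverage, Theorem 3 gives a sufficient condition only. We do not characterize that problem in general. Example 1 shows that a characterization would have to account for nonlinear bias corrections. For the worst-case designs of Section 4, the two notions of coverage give the same conclusions about when adaptation is possible.

The constant in Theorem 1 is large, and we have not tried to optimize it. The selection rule in Theorem 2 comes from a minimax argument, and we do not claim that it can always be computed efficiently.

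## 6. Proofs

We use two elementary facts repeatedly.

**(F1)** Let $\mathcal R\subset[0,\infty)^N$ be convex. Suppose that for every probability vector $q$ with positive entries, some $x\in\mathcal R$ has $\langle q,x\rangle\le v$. Then for each $v'>v$, some $x\in\mathcal R$ has all coordinates below $v'$. Otherwise, separate $\mathcal R$ from $(-\infty,v')^N$ and perturb the separating vector to have positive entries.

**(F2)** On the convex hull of a finite set $\mathcal F_0$, there is a measurable choice of pairs with $B_n(u(m),m)\le11\omega_n(m)$. Indeed, the vectors $((b_u(f))_{f\in\mathcal F_0},s_n(u))$ have a countable dense subset, and we take the first suitable pair from it. Also, for every pair $\hat u$ computed from the data and independent randomization,
$$E_\pi[b_{\hat u}(f)\mid\text{data, randomization}]=b_{\hat u}(m_n). \tag{8}$$

### 6.1. Proof of Lemma 1

It suffices to show that $b^+(f)+s_n^+\ge\omega_n^+(f)$ for every upper estimator, and that $b^+(f)+s_n^+\le5\omega_n^+(f)$ for some upper estimator.

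In Model G, (4) gives $Tg-Tf\le b^+(f)+\lambda\|g-f\|$, which proves the first claim. For the second, put $\sigma=n^{-1/2}$ and
$$\psi(h)=\sup\{Tg-Tf:g\in\mathcal F,\ \|g-f-h\|\le\sigma\}.$$
The function $\psi$ is concave, is never $+\infty$, and is nonnegative near zero. It therefore has a supergradient $v$ at zero. For $g\in\mathcal F$ and $\|e\|\le\sigma$,
$$Tg-Tf\le\psi(g-f-e)\le\omega_n^+(f)+\langle v,g-f\rangle-\langle v,e\rangle.$$
Minimizing over $e$ gives (4) with $\lambda\varphi=v$, $\lambda=\|v\|$ and $b^+(f)=\omega_n^+(f)-\sigma\lambda$.

In Model S, put $\chi(f,g)=\int(g-f)^2/(f+g)$, so that $d^2\le\chi\le2d^2$. Pointwise maximization gives
$$\max_{\varphi\in\mathbb B}\int\{(g-f)\varphi-(f+g)\varphi^2\}=\chi(f,g)/4. \tag{9}$$
Thus (4) implies $Tg-Tf\le b^+(f)+\lambda d^2(f,g)/2$, which proves the first claim.

Now write $a=\omega_n^+(f)$ and take $\lambda=4na$. Convexity gives
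$$Tg-Tf\le a\max\{1,nd^2(f,g)\}\le a+\lambda\chi(f,g)/4.$$
By (9), the function
$$\Psi(\varphi,g)=Tg-Tf-\lambda\int\{(g-f)\varphi-(f+g)\varphi^2\}$$
satisfies $\sup_g\min_\varphi\Psi\le a$. It is affine in $g$, and it is convex and lower semicontinuous in $\varphi$ on the weak* compact set $\mathbb B$. The minimax theorem of Fan (1953) gives a $\varphi$ with $\Psi(\varphi,g)\le a$ for all $g$. This is (4) with $\gamma=Tf+a-\lambda\int(\varphi+\varphi^2)f$. For this estimator, $b^+(f)=a$ and $s_n^+=4a$. ∎

### 6.2. Proof of Lemma 2

The case $\lambda=0$ is trivial. In Model G, under a drift, (4) gives $S^+\ge\tau+\lambda\langle\varphi,W_n\rangle/n$. Both claims follow from the normal tail bound.

In Model S, $e^{-y}\le1-y+y^2$ for $|y|\le1$. Hence (4) gives
$$E\big[e^{-\varphi(X_i)}\mid X_1,\dots,X_{i-1}\big]\le e^{-(\tau-\gamma)/\lambda}.$$
Iterating and applying Markov's inequality proves (i), since $\varphi^2\ge0$.

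For (ii), the variable $(\varphi+\varphi^2)(X_i)$ lies in $[-1/4,2]$ and has variance at most $4V(f,\varphi)$. By (5) and Bernstein's inequality, with probability at least $1-2e^{-x}$,
$$|S^+-E_fS^+|\le2\sqrt{b^+s_n^+x}+\tfrac34s_n^+x\le b^+/2+3s_n^+x.\qquad∎$$

### 6.3. Proof of Theorem 1

The first lemma treats a prior on which both the target and the expected length are localized.

**Lemma 3.** *Suppose an interval has robust coverage at sample size $n$. Suppose also that $E_fL(\mathrm{CI})\le a$ and $|Tf-\tau|\le a$ on the support of $\pi$. Then*
$$P_\pi\{\omega_n(m_n)\le10^9a\}\ge0.14.$$
*For a one-point prior, ordinary coverage suffices.*

*Proof.* Put $K=10^7a$ and $\tau'=\tau+101a$. Let $\rho$ be the first time $t\in[0,n]$ at which $\omega_n^+(m_t)\le K$, with $\rho=\infty$ if there is none. The posterior weights form a bounded martingale, and $\omega_n^+$ is a nonnegative concave function of them. In Model G the weights are continuous and stay in the interior of the simplex, where this function is continuous. Optional stopping and Jensen's inequality give
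$$P_\pi\{\rho\le n,\ \omega_n^+(m_n)>100K\}\le0.01. \tag{10}$$

For $t<\rho$, choose $h_t\in\mathcal F$ with $d^2(h_t,m_t)<4/n$ and $Th_t>Tm_t+K$. To make the choice measurable, take the first such element of a countable subset of $\mathcal F$ that is dense for $d(f,g)+|Tf-Tg|$. Since $100a\le\tau'-Tm_t\le102a$, there is a number $0<\kappa_t\le\kappa:=102\cdot10^{-7}$ for which
$$g_t=(1-\kappa_t)m_t+\kappa_th_t\quad\text{satisfies}\quad Tg_t=\tau'.$$

We bound $P_\pi(\rho=\infty)$, and may assume $\rho>0$. Let $Q$ be the law with drift $g_t$ before $\rho$ and $g_0$ afterward. This is a drift with target $\tau'$. Let $Q'$ be the law with $g_t$ before $\rho$ and $m_t$ afterward. In Model S, the element chosen at time $i-1$ generates $X_i$, and the posterior is set equal to the prior after a history of marginal density zero. The laws $Q$ and $Q'$ agree on $\{\rho=\infty\}$.

In Model G, the marginal law $P_\pi$ has the innovation representation $dY_t=m_t\,dt+d\widetilde W_t$. The laws $Q$ and $Q'$ are obtained from it by Girsanov's theorem. Since $\|g_t-m_t\|\le2\kappa/\sqrt n$, the Kullback–Leibler divergence of $Q'$ from $P_\pi$ is at most $2\kappa^2$.

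In Model S, the conditional density of $X_i$ under $P_\pi$ is $m_{i-1}$, and $d^2(g_t,m_t)\le4\kappa/n$. Integrating out the observations in reverse order shows that the Hellinger affinity of $Q'$ and $P_\pi$ is at least $(1-2\kappa/n)^n\ge1-2\kappa$.

In both models the total variation distance is at most $2\sqrt\kappa<0.01$. Coverage under $Q$ therefore gives
$$P_\pi(\tau'\notin\mathrm{CI},\ \rho=\infty)\le\alpha+0.01.$$
If $\tau'\in\mathrm{CI}$, then either $Tf\notin\mathrm{CI}$ or $L(\mathrm{CI})\ge100a$. Hence $P_\pi(\tau'\in\mathrm{CI})\le\alpha+0.01$. Together with (10), these bounds give
$$P_\pi\{\omega_n^+(m_n)>10^9a\}\le2\alpha+0.03\le0.43.$$
The same bound holds for $\omega_n^-$, and the claim follows. For a one-point prior, the drift $g_t$ is constant. ∎

The second lemma selects among pairs proposed at different scales and locations. It charges nothing for the number of scales or locations.

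**Lemma 4.** *Consider a nonempty finite or countable list $(u_i,a_i,\tau_i,r_i)$. Here $u_i$ is a pair, $a_i$ is an integer power of two, $\tau_i\in a_i\mathbb Z$, and $r_i$ is a positive integer. Assume that the triples $(a_i,\tau_i,r_i)$ are distinct, that $s_n(u_i)\le Aa_i$, and that only finitely many $a_i\log(er_i)$ lie below any given bound. There is a selection $\hat\imath$ based on $n$ observations such that, for all $f\in\mathcal F$,*
$$E_fB_n(u_{\hat\imath},f)\le C_A\min_i\big\{b_{u_i}(f)+|Tf-\tau_i|+a_i\log(er_i)\big\}.$$

*Proof.* Constants in this proof may depend on $A$. Put
$$R_i=\max(|S_i^+-\tau_i|,\ |S_i^--\tau_i|),$$
and let $\hat\imath$ minimize $R_i+a_i\log(er_i)$.

Fix $f$. Write $b_i=b_{u_i}(f)$ and $\delta_i=|Tf-\tau_i|$. Let $D$ be the minimum in the statement, attained at index $*$. Let $e_i$ be the smallest nonnegative number satisfying
$$|S_i^+-Tf-b_i^+|\le b_i^+/2+e_i,\qquad |Tf-S_i^--b_i^-|\le b_i^-/2+e_i.$$
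Then
$$R_i\le\delta_i+\tfrac32b_i+e_i,\qquad \delta_i\le R_i+e_i,\qquad b_i\le4R_i+4e_i. \tag{11}$$
For the second inequality, use $S_i^+$ if $Tf\ge\tau_i$ and $S_i^-$ otherwise. For the third, use $2R_i\ge S_i^+-S_i^-\ge b_i/2-2e_i$.

Set
$$x_i=2\log\big(1+|\log_2(a_i/D)|\big)+2\log(1+\delta_i/a_i)+2\log r_i.$$
Summing over $r$, then over $\tau\in a\mathbb Z$, and then over dyadic $a$ shows that $\sum_ie^{-x_i}\le C$. Lemma 2(ii) gives $P_f(e_i>3Aa_ix)\le4e^{-x}$. By a union bound there is a random variable $G\ge1$ with $E_fG^2\le C$ such that
$$e_i\le3Aa_i(G+x_i)\qquad\text{for all }i.$$
We use the elementary inequalities
$$6Aa\log(1+\delta/a)\le\delta/2+Ca,\qquad a\log\big(1+|\log_2(a/D)|\big)\le C(D+a^2/D).$$
They give
$$e_i\le\delta_i/2+C\{Ga_i+a_i\log r_i+D+a_i^2/D\}. \tag{12}$$

At $i=*$, (11) and (12) give $R_*+a_*\log(er_*)\le CGD$. The selected index therefore satisfies the same bound. At $i=\hat\imath$, (12) then gives $e_i\le\delta_i/2+CG^2D$. The second and third inequalities of (11) now show that $\delta_i$, $e_i$ and $b_i$ are each at most $CG^2D$. Finally, $s_n(u_i)\le Aa_i\le CGD$. Taking expectations completes the proof. ∎

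We now prove the theorem. Let $\mathcal F_0$ be the support of $\pi$, and put $A=22\cdot10^9$. Take disjoint blocks of the sample of sizes $n_r=n/(4r^2)$ for $r\ge1$, rounded down in Model S. At least $n/2$ observations remain.

For $f\in\mathcal F_0$, let $a_r(f)$ be the smallest power of two that is at least $8r^2\ell_n(f)$. Let $\tau_r(f)$ be a multiple of $a_r(f)$ nearest to $Tf$. For each $r$, partition $\mathcal F_0$ into cells according to the value $(a,\tau)$ of $(a_r(f),\tau_r(f))$.

Suppose first that $n_r>0$. Then $n/n_r\le8r^2$, so $\ell_{n_r}\le a$ on the cell. Lemma 3 applies at sample size $n_r$ to every prior on that cell. On the event in that lemma, (F2) gives a pair with $B_{n_r}(u,m_{n_r})\le Aa/2$. Outside the event we return no pair. By (8) and Markov's inequality, this rule returns a pair with $b_u(f)\le Aa$ with Bayes probability at least $0.07$.

Apply (F1) to the failure probabilities. We obtain a randomized rule, based on block $r$, with two properties. Every pair it returns has $s_{n_r}(u)\le Aa$. For each $f$ in the cell, it returns a pair with $b_u(f)\le Aa$ with probability at least $0.06$.

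If $n_r=0$, we are in Model S and $n<4r^2$. Return the constant estimators $\sup T$ and $\inf T$. Since $d^2\le2$, convexity gives
$$\sup T-\inf T\le4\omega_1(f). \tag{13}$$
Lemma 3 with a one-point prior gives $\omega_1(f)\le10^9\ell_1(f)\le10^9n\ell_n(f)$. So this pair has $s=0$ and $b_u(f)\le Aa$.

Run all these rules with independent randomizations, and label each returned pair by $(a,\tau,r)$. Fix $f\in\mathcal F_0$. Let $r_*$ be the first $r$ at which the rule for the cell of $f$ returns a pair with $b_u(f)\le Aa$. The blocks are independent, so $P_f(r_*>r)\le0.94^r$.

Apply Lemma 4 on the remaining observations, conditionally on the list. Since $a_r(f)\le16r^2\ell_n(f)$ and $s_n$ decreases with $n$, the selected pair satisfies
$$E_fB_n(\hat u,f)\le C\ell_n(f)\,E_f\{r_*^2\log(er_*)\}\le C\ell_n(f).$$
Lemma 1 and (8) now give
$$E_\pi\omega_n(m_n)\le E_\pi B_n(\hat u,m_n)=E_\pi B_n(\hat u,f)\le CE_\pi\ell_n(f).\qquad∎ \tag{14}$$

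### 6.4. Proofs of Theorems 2 and 3

Conditionally on the first $k$ observations and the randomization, the remaining data follow a drift with the same target. Lemma 2(i), applied to each endpoint, proves robust coverage. Integrating Lemma 2(ii) gives $E_f|S^+-Tf|\le\frac32b^+(f)+6s^+_{n-k}$, and similarly for $S^-$. Since $n-k\ge k$,
$$E_fL(\mathrm{CI}_*)\le\{6+\log(2/\alpha)\}\,E_fB_k(\hat u,f). \tag{15}$$

Let $\mathcal F_0$ be finite, and let $q$ be a positive probability vector on it. Take $\pi(f)\propto q(f)/\ell_k(f)$. By (F2) and the hypothesis, the rule $u(m_k)$ satisfies
$$\sum_fq(f)\,\frac{E_fB_k(u(m_k),f)}{\ell_k(f)}\le11.$$
By (F1), some randomized rule satisfies
$$E_fB_k(\hat u,f)\le12\,\ell_k(f) \tag{16}$$
for all $f\in\mathcal F_0$.

It remains to pass to all of $\mathcal F$. Give $\mathbb B$ its weak or weak* topology, which is compact and metrizable. By separability, the estimators have versions that are jointly measurable in the triple and the data. Condition (4) is closed, so the pairs form a locally compact, second countable space. On it, $B_k(\cdot,f)$ is lower semicontinuous. Its sublevel sets are compact, because a bound on $B_k$ bounds first $\lambda$ and then $\gamma$. Add a point at infinity, with infinite loss and with the whole line as its interval.

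For a dominated experiment and a compact metric action space, the randomized rules form a weakly compact set. On this set, the risk of any nonnegative lower semicontinuous loss is lower semicontinuous [Le Cam (1955), Strasser (1985)]. The closed sets of rules defined by (16) have the finite intersection property. Hence one rule satisfies (16) for every $f\in\mathcal F$. Since $\ell_k\le3\ell_n$, Theorem 2 follows from (15).

Theorem 3 follows by applying Theorems 1 and 2 to constant multiples of $\ell$, at each sample size up to $n$. For sample size one in Model S, use the interval $[\inf T,\sup T]$, together with (13) and a one-point prior. The last assertion follows from (3). ∎

### 6.5. Proofs of Corollaries 1 and 2

Fix $k\le n$ and a prior with support $\mathcal F_0$. Round each $\ell_k(f)$, $f\in\mathcal F_0$, up to a power of two. For each resulting value $a$, let $\mathcal C_{a,1},\dots,\mathcal C_{a,N}$ be the covering sets.

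The mean of any prior on $\mathcal F_0\cap\mathcal C_{a,r}$ has modulus at most $a$. By Lemma 1 and (F1), there is a random pair, independent of the data, with $s_k(u)\le10a$ and $Eb_u(f)\le11a$ on this set. List it with the labels $(a,\tau,r)$, where $\tau$ runs over the multiples of $a$ nearest to the values $Tf$, $f\in\mathcal F_0$. Lemma 4 gives
$$E_fB_k(\hat u,f)\le C\log(eN)\,\ell_k(f)\qquad\text{for }f\in\mathcal F_0.$$
Corollary 1 follows as in (14).

For Corollary 2, use the length profile
$$\ell_k(f)=2\inf\Big\{\sup_{\mathcal F_j}\omega_k:f\in\mathcal F_j\Big\}.$$
The set $\{\ell_k\le a\}$ lies in the union of those $\mathcal F_j$ on which $\omega_k\le a$. This union is convex because the family is nested. Apply Corollary 1 with $N=1$, then Theorem 3 and (3). ∎

### 6.6. Proof of Theorem 4

(i) By Dilworth's theorem, $\{x\ge x_0\}$ is a union of at most $w$ chains. Suppose $\omega_n(f)\le a$. Replacing $f$ by $\max\{f,f(x_0)+2a\}$ on $\{x\ge x_0\}$ preserves monotonicity and increases the target by $2a$. Hence
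$$\mu\{x\ge x_0:f(x)<f(x_0)+2a\}>1/(4a^2n).$$
This set meets each chain in an initial segment. One of these segments has mass at least $v=1/(4a^2nw)$.

The weighted average over the shortest initial segment of that chain with mass at least $v$ is an upper estimator. It has $b^+(f)\le2a$ and $s_n^+\le2a\sqrt w$. Given $a$ and $n$, there are at most $w$ such estimators. The same argument applies below $x_0$.

Thus $\{\omega_n\le a\}$ is covered by at most $w^2$ convex sets $\{b_u\le4a\}$, and on each of them $\omega_n\le8a\sqrt w$. This holds at every sample size. Apply Corollary 1 with $\ell=8\sqrt w\,\omega$, and then Theorem 3.

(ii) We use the moment matching construction of Juditsky and Nemirovski (2002), as applied to the orthant by Blanchard, Carpentier and Gutzeit (2018). By (3), we may assume that $w$ is large. Put
$$D=\lceil\log_2w\rceil,\qquad H^2=D/(16e),\qquad \beta=H/(4D^2).$$

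Let $v_0,\dots,v_D$ be the extreme points of the degree $D$ Chebyshev polynomial on $[0,H]$. Let $l_0,\dots,l_D$ be the Lagrange coefficients for evaluation at $-\beta$. They sum to one and alternate in sign, so
$$\sum_i|l_i|=\cosh\{D\operatorname{arccosh}(1+2\beta/H)\}\le\cosh1<2.$$
Normalize $\sum l_i^+\delta_{v_i}$ and $\delta_{-\beta}+\sum l_i^-\delta_{v_i}$ to obtain probability measures $\nu_0$ and $\nu_1$. They share their first $D$ moments, and $\nu_1\{-\beta\}\ge2/3$. The Hermite expansion of the normal likelihood ratio gives
$$\mathrm{TV}\big(\nu_0*N(0,1),\nu_1*N(0,1)\big)^2\le\sum_{j>D}\frac{H^{2j}}{j!}\le16^{-D}.$$
The $w$-fold products are therefore within total variation distance $1/w$.

By symmetry, suppose that an antichain of size $w$ lies above $x_0$. Set $n=1$. Take one observation at each point of the antichain, and $w$ observations at a point $z<x_0$.

Under prior $j\in\{0,1\}$, put $f(z)=-\beta$ and $f(x_0)=-j\beta$, and draw the values on the antichain independently from $\nu_j$. Extend $f$ monotonically by taking the largest value specified at or below each point, or $-\beta$ if there is none.

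Coverage under the two priors shows that, under prior 1, the interval contains both $0$ and $-\beta$ with probability at least $0.6-1/w$. With prior probability tending to one, at least half of the values on the antichain equal $-\beta$. For each such $f$, averaging over those points and over the observations at $z$ gives $\omega_1(f)\le C/\sqrt w$. Some such $f$ has $E_fL(\mathrm{CI})\ge\beta/2$. Since $\beta\ge c(\log w)^{-3/2}$, (7) follows. ∎

### 6.7. Proof of Theorem 5

(i) Take $x_0=0$ and absorb $n$ into $\mu$. We show that $\{\omega<a/3\}$ is covered by two convex sets on which $\omega\le3a$. Corollary 1 with $\ell=10\omega$ and Theorem 3 then give the result.

If $\mu\{0\}\ge a^{-2}$, then $\omega\le a$ everywhere. Assume instead that $\mu\{0\}<a^{-2}$, and let $\omega(f)<a/3$. Then
$$\text{no }\delta\text{ with }f+\delta\text{ convex has }|\delta(0)|=a\text{ and }\|\delta\|\le3. \tag{17}$$

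*Upper endpoint.* Let $s$ be the smallest number with $\max\{\mu[-s,0),\mu(0,s]\}\ge a^{-2}$. It exists by (17) applied to a constant. By reflection, assume $\mu[-s,0)\ge a^{-2}$.

Put $\eta(x)=a(1+|x|/s)$. Let $t$ be the smallest number with $\|\eta1_{(0,t]}\|\ge2$. It exists by (17) applied to $a(1+x/s)_+$, and $t\ge s$. Neither $s$ nor $t$ depends on $f$.

Let $h_f$ be the chord of $f$ over $[-s,t]$ minus $f$, extended by zero. It is concave on $[-s,t]$ and vanishes at the endpoints, so $0\le ah_f\le h_f(0)\eta$. If $h_f(0)\ge a$, then $\delta=ah_f/h_f(0)$ has $\|\delta\|^2\le4+1+4$ and violates (17). Hence $h_f(0)<a$.

Average the data over $[-s,0)$ with weights $\mu$, and over $(0,t]$ with weights $\eta\mu$. Denote the mean locations by $-\bar s$ and $\bar t$. The first average has standard deviation at most $a$. The second has standard deviation
$$\frac{a(1+\bar t/s)}{\|\eta1_{(0,t]}\|}\le\frac a2(1+\bar t/s).$$
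Combine them, giving the second average the weight $\bar s/(\bar s+\bar t)\le(1+\bar t/s)^{-1}$. The combined weights are nonnegative and have mean location zero. The resulting estimator has standard deviation at most $2a$, and its bias at any convex $g$ lies in $[0,h_g(0)]$. Thus $\omega^+\le3a$ on the convex set $\{g:h_g(0)\le a\}$.

*Lower endpoint.* Call $f$ flexible on the right if there is a function $\delta$ on $[0,\infty)$ such that $f+\delta$ is convex there and
$$\delta(0)=-a,\qquad\delta'(0+)\ge0,\qquad\|\delta1_{(0,\infty)}\|\le1.$$
Define flexibility on the left by reflection. Perturbations on the two sides could be joined to violate (17). So $f$ fails to be flexible on one side, say the right.

An affine $\delta$ with $\delta(0)=-a$ and negative slope has norm at least that of the constant $-a$. Consequently there is a smallest design point $t>0$ such that every affine $\delta$ with $\delta(0)=-a$ has $\|\delta1_{(0,t]}\|>1$. Again, $t$ does not depend on $f$.

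By the Riesz representation, there is an affine function $v$, restricted to $(0,t]$, with $\|v\|\le a$ and $\langle v,\delta\rangle=\delta(0)$ for all affine $\delta$. It changes sign once, from positive to negative. Subtracting from a convex $g$ its secant through zero and the point of sign change shows that
$$\Gamma(g):=g(0)-\langle v,g\rangle\ge0.$$
Moreover,
$$\Gamma(g)=\int_{(0,t)}p(y)\,g''(dy),\qquad p(y)=-\langle v,(\cdot-y)_+\rangle\ge0,$$
and this identity also holds for differences of convex functions.

By minimality of $t$, there is a nondecreasing affine $\delta_0$ with $\delta_0(0)=-a$ and $\|\delta_01_{(0,t)}\|\le1$. For $0<y<t$, let $\delta_y$ interpolate linearly the values $-a$, $\max\{\delta_0(y),0\}$ and $0$ at the points $0$, $y$ and $t$, and let it vanish beyond $t$. Then $|\delta_y|\le|\delta_0|$. Its only concave kink is at $y$, of size $\kappa_y$, say, and
$$p(y)\kappa_y=-\Gamma(\delta_y)\le2a.$$

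If $\Gamma(f)\ge2a$, the mixture $\delta=\Gamma(f)^{-1}\int\delta_y\,p(y)f''(dy)$ has $\delta''\ge-f''$. This would make $f$ flexible on the right. Hence $\Gamma(f)<2a$. On the convex set $\{\Gamma\le2a\}$ we have $\omega^-\le3a$. Intersecting this set, or its left-hand counterpart, with $\{g:h_g(0)\le a\}$ gives the two required sets.

(ii) Set $n=1$ and $x_0=(0,0)$. Take one observation at each of $w$ distinct points on each of the two arcs
$$\{(\cos\theta,\pm\sin\theta):2\pi/3\le\theta\le5\pi/6\}.$$
Take $w$ observations at each of $z_1=(2,0)$ and $z_2=(3,0)$.

Under prior $j$, assign independent values from $\nu_j$ to the points on the arcs, and assign $-\beta$ to $z_1$ and $z_2$. Let $f$ be the greatest convex minorant of these values, extended to $\mathbb R^2$ as a maximum of affine functions. It interpolates the values, because the points on the arcs are vertices of the convex hull and $-\beta$ is the smallest value.

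Under prior 0, the affine minorant $-\beta(x_1+1)/3$ shows that $f(x_0)\ge-\beta/3$.

Under prior 1, with probability tending to one, at least half of the values on each arc equal $-\beta$. Any triangle formed by $z_1$ and one such point from each arc contains $x_0$, so $f(x_0)=-\beta$. Average the barycentric interpolants over $\lceil w/2\rceil$ of these triangles with distinct vertices on the arcs. This gives an upper estimator with zero bias at $f$ and standard deviation at most $C/\sqrt w$. The lower estimator $3y(z_1)-2y(z_2)$ has the same properties. Hence $\omega_1(f)\le C/\sqrt w$.

The two marginal laws are within total variation distance $2/w$. As in Section 6.6, for large $w$ some such $f$ has $E_fL(\mathrm{CI})\ge\beta/3$. This proves (7), with bounded $w$ again covered by (3). ∎
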